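\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand\thesection{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newenvironment{pf}{\noindent{\it Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\la}{\lambda}
\newcommand{\half}{\tfrac12}

\begin{document}

\begin{center}
{\Large\bf Folded Lattice Paths and $gl(m|n)\downarrow osp(m|n)$
Branching Rules for All Tensor Representations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A folded form of the Littlewood--Richardson rule is established and used to
derive the $gl(m|n)\downarrow osp(m|n)$ branching rule for every irreducible
tensor representation, with no condition on the Young diagram, on $m$, or on
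the even integer $n$. The multiplicity of each indecomposable
$OSp(m|n)$-summand is shown to be the number of tableaux of an explicit kind.
The rule is thus free of cancellations, whether or not the restriction is
completely reducible. It yields a criterion for complete reducibility, the
branching of all typical representations, and the restriction of the simple
Brauer algebra modules to the symmetric group. The two-column case is given
in closed form for all $m$ and $n$.
\end{abstract}

\section{Introduction}

Restriction from a general linear group to an orthogonal or symplectic
subgroup is one of the oldest branching problems. Littlewood's rule
\cite{Lit} solves it when the rank is large compared with the Young diagram.
In smaller rank the traditional corrections carry signs. Rules without
cancellation were found by Sundaram \cite{Sun} for the symplectic group and
by Jang and Kwon \cite{JK} for the orthogonal group; see also
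\cite{Kwo,Fro}.

For $gl(m|n)\supset osp(m|n)$ there is the further difficulty that the
restriction need not be completely reducible. Gould and Zhang \cite{GZ},
motivated by the construction of R-matrices, obtained the branching rule for
diagrams with two columns when $m\le n$ and $n>2$. Diagrams with one row are
treated in \cite{Cou,LS}. The indecomposable modules which can occur in
general were classified by Comes and Heidersdorf \cite{CH}, building on
\cite{Mar,CD,LZ}, and their Loewy layers were determined by Heidersdorf, Nehme
and Stroppel \cite{HNS}. The branching multiplicities can be extracted from
\cite{CH} by inverting a triangular matrix, as we recall in Section II, but
this expresses them as alternating sums. We know of no earlier general rule
without cancellation.

Here we prove such a rule for every Young diagram and all $m$, $n$
(Theorem \ref{main}). It covers the orthogonal case $n=0$, the symplectic
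case $m=0$ and all the non-semisimple cases in a single statement, and the two
branching theorems of \cite{GZ} follow as special cases. As in the classical
problem, the natural formulation uses the full supergroup $OSp(m|n)$. For
even $m$, a summand may split into two conjugate halves on passing to the
superalgebra (Lemma \ref{split}).

Our method is to draw a tableau as a family of non-intersecting paths and to
fold the picture along a vertical line. The folded picture breaks into
strands, and each finite strand may be reflected separately. This adapts the
recolouring of two path families used by Skandera and Rhoades \cite{Ska,RS}.
The closest combinatorial precedent is the rule of Nguyen and Pylyavskyy
\cite{NP} for Temperley--Lieb immanants, from which we borrow the idea of
reading two families in interlaced order. Stepwise passages between different
forms of the Littlewood--Richardson rule occur in \cite{vL,LN}. The new
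ingredient is a model for Littlewood's coefficients which is invariant under
the reflections (Theorem \ref{folded}).

\section{Tensor representations of $osp(m|n=2k)$}

We work over $\mathbb C$ and write $n=2k$, $h=[m/2]$, $\delta=m-n$ and
\[
\hat L=gl(m|n),\qquad L=osp(m|n),\qquad G=OSp(m|n).
\]
A $G$-module is an $L$-module with a compatible action of $O(m)\times Sp(n)$.
Let $V=\mathbb C^{m|n}$. For a partition $\la$ of $r$, with column lengths
$\la'_1,\la'_2,\dots$, let $z_\la\in\mathbb CS_r$ be a primitive idempotent of
type $\la$, and put $\hat V(\la)=z_\la V^{\otimes r}$. This is an irreducible
$\hat L$-module if $\la_{m+1}\le n$, and is zero otherwise \cite{BR}.

To a partition $\mu$ we attach the strictly decreasing sequence
\begin{equation}
x_j(\mu)=2(\mu'_j-j+1)-\delta,\qquad X(\mu)=\{x_j(\mu):j\ge1\}.
\end{equation}
An element of $X(\mu)$ is \emph{single} if no other element has the same
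absolute value. List the single elements by increasing absolute value, and
mark the positive ones $+$ and the others, including $0$, $-$. Pair some of
them in two stages.
\begin{enumerate}
\item As long as some $-$ is immediately followed by a $+$, pair these two and
delete them from the list.
\item The remaining list has the form $+\cdots+--\cdots$. Pair the first $+$
with the second, the third with the fourth, and so on.
\end{enumerate}
These pairs are the \emph{caps} of $\mu$. Every cap has positive sum. Let
$d(\mu)$ be the number of caps, and $e(\mu)$ the number of pairs
$\{y,-y\}\subset X(\mu)$ with $y>0$.

Let $D(\mu)$ be the set of the $2^{d(\mu)}$ partitions $\nu$ for which
$X(\nu)$ arises from $X(\mu)$ by negating both members of each cap in some set
of caps. Then $\mu\in D(\mu)$, and all other members of $D(\mu)$ have smaller
size.

Deligne's category $\underline{\rm Rep}(O_\delta)$ is obtained from the
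category of Brauer diagrams by adjoining direct sums and images of
idempotents. Its indecomposable objects $R(\mu)$ are labelled by all
partitions. There is a tensor functor $F$ to $G$-modules which sends the
generating object to $V$. We put $V(\mu)=F(R(\mu))$, a summand of
$V^{\otimes|\mu|}$. The following facts are known.

\begin{Proposition}\label{known}
{\rm (i)} {\rm\cite[Section 7]{CH}} $V(\mu)\ne0$ if and only if
$d(\mu)+e(\mu)\le k$. The non-zero $V(\mu)$ are indecomposable and pairwise
non-isomorphic $G$-modules.

{\rm (ii)} {\rm\cite{HNS}} A non-zero $V(\mu)$ has irreducible head and socle,
and Loewy length $2d(\mu)+1$. It is irreducible if and only if $d(\mu)=0$.

{\rm (iii)} {\rm\cite[Section 4]{CH}} Lifting idempotents of the Brauer
algebras $B_r(\delta)$ to a generic value of the parameter defines an additive
map on isomorphism classes of objects. It sends $R(\mu)$ to the direct sum of
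the generic simple objects with labels $\nu\in D(\mu)$.
\end{Proposition}

Our $X(\mu)$ is twice the set used in \cite{CH}. The condition in (i) is
written there as $d+\min(o,e)\le\min(h,k)$, where $o$ is the number of empty
vertices of the weight diagram. Since $o-e=h-k$, the two forms agree.

Write ${\rm im}\,z_\la=\bigoplus_\mu R(\mu)^{\oplus b_{\la\mu}}$ in Deligne's
category. Applying $F$ gives
\begin{equation}\label{bdef}
\hat V(\la)\cong\bigoplus_\mu V(\mu)^{\oplus b_{\la\mu}}.
\end{equation}
For a generic parameter the corresponding multiplicity is Littlewood's
coefficient
\begin{equation}
\ell_{\la\nu}=\sum_\beta c^{\la}_{\nu,2\beta},
\end{equation}
where $c$ denotes a Littlewood--Richardson coefficient and $2\beta$ runs over
partitions with even rows. Indeed, as an $S_r$-module the generic simple
Brauer module labelled by $\nu$ is induced from the product of the Specht
module $S^\nu$ with the permutation module on perfect matchings of $r-|\nu|$
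points, and the latter is $\bigoplus_\beta S^{2\beta}$ \cite{HW}.

The idempotent $z_\la$ is its own lift. Proposition \ref{known}(iii) therefore
gives
\begin{equation}\label{system}
\ell_{\la\nu}=\sum_{\mu:\ \nu\in D(\mu)}b_{\la\mu}\qquad\mbox{for all }\nu.
\end{equation}
This system is unitriangular with respect to size, so it has only one finitely
supported solution. It also shows that $b_{\la\mu}=0$ unless $\mu\subset\la$,
and that $b_{\la\la}=1$.

The condition for $V(\mu)\neq0$ can be read directly from the Young diagram.

\begin{Lemma}\label{nonzero}
$V(\mu)\ne0$ if and only if
\begin{equation}\label{cross}
\mu'_j+\mu'_{n+3-j}\le m\quad\mbox{for some }1\le j\le k+1.
\end{equation}
\end{Lemma}

\begin{pf}
We claim that $d(\mu)+e(\mu)$ is the largest number of disjoint pairs in
$X(\mu)$ with non-negative sum. The caps and the pairs $\{y,-y\}$ form one
such family. Let $y_0$ be the least absolute value of a single element lying
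in no cap. By construction each pair of this family either lies in
$(-y_0,y_0)$, or has one member above $y_0$ and one below $-y_0$. Suppose there
are $B$ pairs of the first kind and $A$ of the second. Then $X(\mu)$ has
exactly $A$ elements above $y_0$, and $2B+1$ elements in $[-y_0,y_0]$. Any pair
with non-negative sum either contains an element above $y_0$ or lies in
$[-y_0,y_0]$. This proves the claim.

Next, $k+1$ such pairs exist if and only if $x_j+x_{n+3-j}\ge0$ for all
$j\le k+1$. Sufficiency is clear. Conversely, let $u_1>\dots>u_{n+2}$ be the
members of $k+1$ such pairs, so that $u_i\le x_i$. If $x_j+x_{n+3-j}<0$, the
$j$ elements $u_{n+3-j},\dots,u_{n+2}$ all have their partners among
$u_1,\dots,u_{j-1}$, which is impossible.

Since $x_j+x_{n+3-j}=2(\mu'_j+\mu'_{n+3-j}-m-1)$, the lemma follows from
Proposition \ref{known}(i).
\end{pf}

We write $L$-weights with the $o(m)$ coordinates to the left of a bar and the
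$sp(n)$ coordinates to its right. They are ordered lexicographically with the
$sp(n)$ coordinates compared first, which gives the positive roots of
\cite{GZ}.

\begin{Lemma}\label{split}
A finite-dimensional $G$-module is completely reducible if and only if it is
so as an $L$-module. As an $L$-module, a non-zero $V(\mu)$ is either
indecomposable or the sum of two indecomposables conjugate under a reflection
in $O(m)$. It is indecomposable if $m$ is odd or zero. If $\mu_1\le k$, it is
indecomposable with highest weight $(\dot0|\mu'_1,\dots,\mu'_k)$.
\end{Lemma}

\begin{pf}
The identity component $G^0$ has index at most two, and the first statement is
Clifford theory. For $m=0$ we have $G=G^0$. Otherwise $V(\mu)$ is a summand of
the module induced from its restriction to $G^0$, hence of the module induced
from some indecomposable $U$. Its restriction is thus a summand of
$U\oplus U^\sigma$, where $\sigma$ is a reflection. For odd $m$ we have
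$G=G^0\times\{\pm1\}$ with $-1$ acting by a scalar, so nothing splits.

Let $\mu_1\le k$ and $\omega=(\dot0|\mu'_1,\dots,\mu'_k)$. In
$V^{\otimes|\mu|}$ this weight arises only from the $k$ odd basis vectors of
positive weight. Its multiplicity in $\hat V(\mu)$ is therefore that of the
highest weight of the $gl(k)$-module $\mu'$, namely one. It is the highest
weight of $\hat V(\mu)$, since any $j$ odd basis vectors together occur at most
$\mu'_1+\dots+\mu'_j$ times in a weight vector. It does not occur in lower
tensor powers, so by (\ref{bdef}) it occurs exactly once in $V(\mu)$. A
$\sigma$-fixed weight has even multiplicity in $U\oplus U^\sigma$, so $V(\mu)$
does not split.
\end{pf}

\section{Paths and strands}

Fix $\la$. By a tableau we mean a semistandard tableau of some shape
$\la/\nu$, with arbitrary positive integer entries. It is \emph{even} if every
integer occurs in it an even number of times.

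To each column $j\ge1$, empty or not, we attach an infinite path through
points $(x,i)$, where $x$ is the position and $i\ge0$ the time. The path starts
at $(x_j(\nu),0)$. Its $i$-th step changes $x$ by $+1$ if column $j$ contains
$i$, and by $-1$ otherwise. Let $\nu^{(i)}$ consist of $\nu$ and the boxes with
entries at most $i$. The position of the path at time $i$ is then
$x_j(\nu^{(i)})-i$.

The paths are disjoint precisely because every $\nu^{(i)}$ is a partition.
Hence tableaux with outer shape $\la$ correspond bijectively to families of
disjoint paths which start at time $0$ and differ in finitely many edges from
the family of straight lines $x=x_j(\la)-i$. The inner shape is recovered from
the set $X(\nu)$ of starting positions. We identify a tableau $T$ with its
family of paths. Only finitely many of its vertices lie to the right of any
vertical line.

Fix an \emph{axis} $x=t$, where $t\in\mathbb Z$, and let a bar denote
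reflection in it. An edge $f$ of $T$ is \emph{free} if $\bar f$ is not an edge
of $T$. We link the free edges at each vertex $w$ of $T$ as follows.
\begin{itemize}
\item[(a)] Suppose $w$ is on the axis, or $\bar w$ is not a vertex of $T$. Then
the edges at $w$ are free, and we link the incoming edge to the outgoing edge.
At time $0$ there is no incoming edge, and we call $w$ an \emph{end}.
\item[(b)] Suppose $w\ne\bar w$ are both vertices of $T$. Their two outgoing
edges are either mirror images or both free. If they are free we link them to
each other. The two incoming edges are treated in the same way.
\end{itemize}
The free edges thereby fall into chains, which we call \emph{strands}. A finite
strand is either a closed \emph{loop} or an \emph{arc} with two ends. An
infinite strand with an end is a \emph{ray}.

\emph{Folding} means identifying each point with its mirror image. The free
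edges are those which have multiplicity one after folding, and the links depend
only on the folded picture. To \emph{switch} a finite strand is to replace each
of its edges by its mirror image.

\begin{Lemma}\label{switch}
Switching a finite strand of $T$ gives a tableau with the same outer shape and
the same folded strands. The ends of the strand, if any, are reflected, and
the other starting positions are unchanged. Even tableaux remain even.
\end{Lemma}

\begin{pf}
At a link of type (a), or at an end, all edges at $w$ move together to
$\bar w$. At a link of type (b) the two linked edges exchange the vertices $w$
and $\bar w$. So every occupied vertex again has exactly one outgoing edge, and
exactly one incoming edge if its time is positive. Only finitely many edges
change, and the folded picture does not. This proves the first two statements.

A loop or an arc has an even number of edges between times $i-1$ and $i$.
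Reflection reverses the direction of each of them. The number of entries $i$,
which is the number of steps $+1$ between these times, therefore keeps its
parity.
\end{pf}

\section{A folded Littlewood--Richardson rule}

A path has a \emph{turn} at time $i\ge1$ if its positions at times $i-1,i,i+1$
are $x,x\pm1,x$. We call $x$ the \emph{base} of the turn and $x\pm1$ its
\emph{tip}. Thus the turns at time $i$ correspond to the columns containing
exactly one of $i$ and $i+1$.

\begin{Definition}
Let $\gamma\in\mathbb Z+\half$. Give a turn the value $+1$ if the step from its
base to its tip is in the direction of $\gamma$, and $-1$ otherwise. A tableau
is $\gamma$-\emph{ballot} if, for every $i$, the values of the turns at time
$i$ have non-negative partial sums when read in order of decreasing distance
of the base from $\gamma$.
\end{Definition}

The bases at a given time have the same parity, so there are no ties.

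\begin{Lemma}\label{far}
For $\gamma>x_1(\la)$ there are $\ell_{\la\nu}$ even $\gamma$-ballot tableaux
of shape $\la/\nu$.
\end{Lemma}

\begin{pf}
All paths lie to the left of $\gamma$. So the columns of the tableau are read
from right to left, and a turn has value $+1$ exactly when its column contains
$i$ but not $i+1$. The condition says that the word obtained by reading the
columns in this order, each from top to bottom, is a lattice word. The lemma is
then the Littlewood--Richardson rule.
\end{pf}

We shall compare $\gamma=t+\half$ with $\gamma=t-\half$ by means of the strands
for the axis $x=t$. To simplify notation we translate positions so that $t=0$.

Fix a time $i$. Below, $u$ and $v$ denote non-negative integers with the parity
of the positions at time $i$, and $y$ denotes a positive integer of the other
parity. Let $p_i(y)$ and $q_i(y)$ be the values of the turns at time $i$ with
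bases $-y$ and $y$ respectively, or $0$ if there is no such turn. These values
are the same for $\gamma=\half$ and $\gamma=-\half$. Put
\begin{equation}
\varphi_i(v)=\sum_{y>v}\bigl(p_i(y)+q_i(y)\bigr).
\end{equation}
We call $T$ \emph{weakly ballot} if $\varphi_i(v)\ge0$ for all $i$ and $v$. We
call the pair $(i,y)$ \emph{critical} if
\begin{equation}
\varphi_i(y+1)=0,\qquad p_i(y)=-q_i(y)\ne0 .
\end{equation}
The index $i$ is dropped when no confusion can arise.

An even tableau has an even number of turns at each time. Hence, for even $T$,
\begin{equation}\label{odd}
\varphi_i(1)\mbox{ is odd if there is a turn with base $0$ at time $i$.}
\end{equation}

\begin{Lemma}\label{ties}
An even tableau is $\half$-ballot if and only if it is weakly ballot and
$p_i(y)=1$ at every critical pair. It is $(-\half)$-ballot if and only if it is
weakly ballot and $p_i(y)=-1$ at every critical pair.
\end{Lemma}

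\begin{pf}
For $\gamma=\half$ the bases are read in the order
$\dots,-y,\,y,\,-(y-2),\,y-2,\dots$, with the base $0$ last. The partial sums
are the numbers $\varphi(v)$, the numbers $\varphi(y+1)+p(y)$, and
$\varphi(1)\pm1$ if there is a turn with base $0$.

Suppose all $\varphi(v)\ge0$. The last sum is then non-negative by
(\ref{odd}). Also $\varphi(y+1)+p(y)<0$ means that $\varphi(y+1)=0$ and
$p(y)=-1$. In that case $\varphi(y-1)\ge0$ forces $q(y)=1$, so the pair is
critical. For $\gamma=-\half$ the roles of $p$ and $q$ are exchanged.
\end{pf}

For $v>0$ let $S(v)\in\{0,1,2\}$ be the number of paths which pass through
$(v,i)$ or $(-v,i)$ without turning. Set
\begin{equation}
g(v)=\varphi(v)+\half S(v)\quad(v>0),\qquad g(0)=\varphi(0).
\end{equation}

\begin{Lemma}\label{weak}
Switching a finite strand leaves every $g(v)$ unchanged, and takes weakly
ballot tableaux to weakly ballot tableaux.
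\end{Lemma}

\begin{pf}
Let $I(u)$ and $O(u)$ be the numbers of turns at time $i$ with tip $\pm u$ and
with value $+1$ and $-1$ respectively. For this purpose a turn with base $0$ is
counted in $O(1)$. The bases of these turns have absolute value $u+1$ and $u-1$
respectively, so
\[
\varphi(v)=I(v)+\sum_{u>v}\bigl(I(u)-O(u)\bigr).
\]
For $u>0$ consider the edges of $T$ at the two points $(\pm u,i)$. Let $A(u)$
of them lead to a position of absolute value $u+1$, and $B(u)$ of them to one
of absolute value $u-1$. Then $A=2I+S$ and $B=2O+S$. Consequently
\[
g(v)=\half A(v)+\half\sum_{u>v}\bigl(A(u)-B(u)\bigr)\qquad(v>0),
\]
which depends only on the folded picture. The same formula holds for $g(0)$
with $I(0)$ in place of $\half A(v)$. The number $I(0)$ is also unchanged,
because the two edges at a vertex on the axis are linked and so are reflected
together.

It remains to show that all $\varphi(v)$ are non-negative if and only if all
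$g(v)$ are. One direction follows from $g\ge\varphi$. For the other, let $v$ be
the largest number with $\varphi(v)<0$. If $v=0$ then $g(v)<0$. If $v>0$, there
is a turn with base $\varepsilon(v+1)$ for some sign $\varepsilon$. It occupies
this position at both times $i-1$ and $i+1$, so no path passes through
$(\varepsilon v,i)$ without turning. Thus $S(v)\le1$ and $g(v)\le-\half$.
\end{pf}

\begin{Lemma}\label{loop}
Let $T$ be even and weakly ballot, and let $(i,y)$ be critical. Then the four
edges of the turns at time $i$ with bases $\pm y$ lie on one loop. Switching any
finite strand preserves the set of critical pairs. It changes the sign of
$p_i(y)$ if the strand is this loop, and preserves $p_i(y)$ otherwise.
\end{Lemma}

\begin{pf}
The argument is symmetric in the two sides of the axis, so assume
$(p(y),q(y))=(1,-1)$. Let $y_1,y_1+2,\dots,y_2$ be the maximal run of positive
integers containing $y$ on which $(p,q)=(1,-1)$. Then $\varphi$ vanishes at
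$y_1-1,y_1+1,\dots,y_2+1$. The tips of the turns of this run are
\[
-(y_1-1),\dots,-(y_2-1)\qquad\mbox{and}\qquad y_1+1,\dots,y_2+1 .
\]

The point $(-(y_2+1),i)$ is vacant. Indeed, the position $-y_2$ is taken at
times $i\pm1$ by another path, so a path through this point would give
$p(y_2+2)=1$. Maximality of the run would give $q(y_2+2)\ge0$, and then
$\varphi(y_2+3)<0$.

If $y_1>1$, the point $(y_1-1,i)$ is also vacant. A path through it would make
a turn with base $y_1-2$. For $y_1=2$ this contradicts (\ref{odd}), since
$\varphi(1)=0$. For $y_1>2$ it gives $q(y_1-2)=-1$. Maximality then gives
$p(y_1-2)\le0$, and so $\varphi(y_1-3)<0$.

All edges of the turns of the run are free, since the turns with bases $\pm y'$
have tips of different absolute values. By rule (b), the edges between times
$i-1$ and $i$ are linked in a zigzag chain running from distance $y_1-1$ to
distance $y_2+1$ from the axis. The same holds between times $i$ and $i+1$. Rule
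(a) applies at both extreme tips, by the two vacancies or, when $y_1=1$, because
the inner tip is on the axis. It joins the two chains into a loop.

A switch either leaves this loop in place or reflects all of it. In the second
case $p(y)$ and $q(y)$ are exchanged. In both cases, before and after the
switch, every path through $(\pm(y+1),i)$ makes a turn belonging to the loop.
Hence $\varphi(y+1)=g(y+1)$, which remains zero by Lemma \ref{weak}. So critical
pairs stay critical. The new tableau is even and weakly ballot, and switching
back shows that no new critical pair appears.
\end{pf}

Take an even weakly ballot tableau, and switch once each of the finitely many
loops attached to its critical pairs. By Lemmas \ref{switch}, \ref{weak} and
\ref{loop}, this is an involution on the even weakly ballot tableaux of shape
$\la/\nu$. It preserves the critical pairs and reverses $p_i(y)$ at each of
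them. By Lemma \ref{ties}, in the original coordinates it exchanges the even
$(t+\half)$-ballot tableaux with the even $(t-\half)$-ballot tableaux.

This holds for every integer $t$, so the count in Lemma \ref{far} is valid for
every $\gamma$. Further, an arc is not a loop, so by the same lemmas switching
an arc preserves the conditions of Lemma \ref{ties}. We arrive at

\begin{Theorem}\label{folded}
For every $\gamma\in\mathbb Z+\half$, the number of even $\gamma$-ballot
tableaux of shape $\la/\nu$ is $\ell_{\la\nu}$. The set of even $\half$-ballot
tableaux with outer shape $\la$ is closed under switching arcs for the axis
$x=0$.
\end{Theorem}

\section{Arcs and caps}

From here on the axis is $x=0$. For a tableau of shape $\la/\mu$, the ends of
the strands are exactly the single elements of $X(\mu)$. The ends $x,x'$ of an
arc have different absolute values. We call the arc \emph{positive} if
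$x+x'>0$, that is, if its end farther from the axis is positive.

\begin{Proposition}\label{caps}
If all arcs of a tableau of shape $\la/\mu$ are positive, then their pairs of
ends are exactly the caps of $\mu$.
\end{Proposition}

\begin{pf}
Traverse a strand. To each edge attach the product of two signs: the side of
the axis on which it lies, and the direction of time in which it is traversed.
Both signs are preserved at a link of type (a) off the axis, and both are
reversed at a link of type (b). So the product is constant along a strand which
avoids the axis.

An arc starts forwards in time and finishes backwards. Hence an arc which
avoids the axis has ends of opposite signs. A ray eventually follows one path
forwards on the negative side, because only finitely many vertices have
$x\ge0$. Hence a ray which avoids the axis has a negative end.

Now fold the strands into the quadrant $x\ge0$, $i\ge0$. At each vertex of type
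(b), move the link of incoming edges slightly backwards in time and the link of
outgoing edges slightly forwards. The strands become disjoint simple curves
which meet the line $i=0$ only in their ends. Order the ends by absolute value.
The Jordan curve theorem shows that the arcs do not cross, and that no ray
starts between the ends of an arc. It also shows that a strand cannot reach the
axis if it starts between the ends of an arc, or after the end of a ray.

It follows that every ray except the first has a negative end. In the notation
of Section II, a positive arc has type $(-,+)$ or $(+,+)$. An arc of type $(+,+)$
meets the axis, so it lies inside no other arc and precedes all rays.

In particular, only arcs of type $(-,+)$ lie inside any arc. Working from the
innermost arcs outwards, the first stage of the construction of caps therefore
pairs and deletes the ends of all arcs of type $(-,+)$. What remains is the ends
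of the $(+,+)$ arcs in consecutive pairs, then the end of the first ray, and
then only signs $-$. So the first stage is complete, and the second stage pairs
exactly the ends of the $(+,+)$ arcs.
\end{pf}

\section{The branching rules}

\begin{Definition}
A semistandard tableau of shape $\la/\mu$ is \emph{admissible} if it is even
and $\half$-ballot, and all its arcs are positive. The number of admissible
tableaux of shape $\la/\mu$ is denoted by $N_{\la\mu}$.
\end{Definition}

These numbers depend on $m$ and $n$ only through $\delta=m-n$.

Consider all even $\half$-ballot tableaux with outer shape $\la$. By Theorem
\ref{folded} they fall into classes under the switching of arcs. Switching an
arc changes the sign of the sum of its ends and leaves the other arcs alone.
Each class therefore contains exactly one admissible tableau.

Suppose this tableau has inner shape $\mu$. By Proposition \ref{caps} and Lemma
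\ref{switch}, its class consists of one tableau of shape $\la/\nu$ for each
$\nu\in D(\mu)$. Counting the tableaux with a given inner shape by Theorem
\ref{folded}, we obtain
\begin{equation}
\ell_{\la\nu}=\sum_{\mu:\ \nu\in D(\mu)}N_{\la\mu}.
\end{equation}
This is the system (\ref{system}), whose solution is unique. Thus
\begin{equation}\label{bN}
b_{\la\mu}=N_{\la\mu}.
\end{equation}
Together with (\ref{bdef}), Proposition \ref{known} and Lemma \ref{nonzero},
this proves our main result.

\begin{Theorem}\label{main}
For all $m\ge0$, all $n=2k\ge0$ and every partition $\la$, there is a
decomposition of $OSp(m|n)$-modules, and hence of $osp(m|n)$-modules,
\begin{equation}\label{rule}
\hat V(\la)\cong\bigoplus_\mu V(\mu)^{\oplus N_{\la\mu}}.
\end{equation}
The sum is over the partitions $\mu\subset\la$ such that
$\mu'_j+\mu'_{n+3-j}\le m$ for some $1\le j\le k+1$, and $N_{\la\mu}$ is the
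number of admissible tableaux of shape $\la/\mu$. These $V(\mu)$ are non-zero,
pairwise non-isomorphic, indecomposable $OSp(m|n)$-modules of Loewy length
$2d(\mu)+1$.
\end{Theorem}

\begin{Corollary}\label{cr}
$\hat V(\la)$ is completely reducible under $L$ if and only if no admissible
tableau of a shape $\la/\mu$, with $\mu$ satisfying (\ref{cross}), has an arc.
In particular it is completely reducible, and $N_{\la\mu}=\ell_{\la\mu}$,
whenever
\[
n-m\ge2\la_1-3\qquad\mbox{or}\qquad m-n\ge\la'_1+\la'_2-1 .
\]
\end{Corollary}

\begin{pf}
An admissible tableau of shape $\la/\mu$ has $d(\mu)$ arcs, so the criterion
follows from Theorem \ref{main} and Lemma \ref{split}.

Let $\mu\subset\la$. The set $X(\mu)$ contains every integer
$\le-2\la_1-\delta$ with the parity of $\delta$. So a positive single element is
at most $2\la_1+\delta-2$. Under the first inequality this is at most $1$,
whereas the larger member of a cap is at least $2$. Under the second inequality
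$x_1(\mu)+x_2(\mu)\le0$, whereas a cap has positive sum. In both cases no
$\mu\subset\la$ has a cap, and (\ref{system}) gives $N_{\la\mu}=\ell_{\la\mu}$.
\end{pf}

The rule also reaches representations which are not tensors.

\begin{Corollary}
Let $m,n>0$ and let $K$ be a finite-dimensional Kac module of $\hat L$, for
example a typical irreducible module, with highest weight $(\alpha|\beta)$.
Choose $\la$ with $\la_m\ge n\ge\la_{m+1}$ such that $\la_i-\alpha_i$ is
independent of $i\le m$ and $\la'_j-\beta_j$ is independent of $j\le n$. Then
the restriction of $K$ to $L$ is given by (\ref{rule}).
\end{Corollary}

\begin{pf}
Write $\hat L=\hat L_-\oplus\hat L_0\oplus\hat L_+$ for the usual
$\mathbb Z$-gradation. The module $K$ is induced from an irreducible
$\hat L_0$-module $K_0$ on which $\hat L_+$ acts by zero. The odd part of $L$ is a
complement to $\hat L_0\oplus\hat L_+$ in $\hat L$. By the PBW theorem,
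\[
K\cong U(L)\otimes_{U(L_{\bar0})}K_0 ,\qquad L_{\bar0}=o(m)\oplus sp(n).
\]
Since $L_{\bar0}\subset sl(m)\oplus sl(n)$, this $L$-module is unchanged when
constants are added to $\alpha$ and to $\beta$. Finally, $\hat V(\la)$ is typical
with highest weight $(\la_1,\dots,\la_m|\la'_1-m,\dots,\la'_n-m)$ \cite{BR}, so it
is the Kac module with that highest weight.
\end{pf}

Let $r=|\la|$. The number $b_{\la\mu}$ counts the primitive idempotents of type
$\mu$ in a decomposition of $z_\la$ in $B_r(\delta)$. It is therefore the rank of
$z_\la$ on the simple module labelled by $\mu$. Every integer is of the form
$m-n$, so (\ref{bN}) also yields

\begin{Corollary}
For every integer $\delta$, the multiplicity of the Specht module $S^\la$ in the
restriction to $S_r$ of the simple $B_r(\delta)$-module labelled by $\mu$ is
$N_{\la\mu}$.
\end{Corollary}

We finish with the two-column representations. Write $\hat V(a,b)$ and $V(a,b)$
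for the modules labelled by the partition $(2^a,1^b)$, and put
\begin{equation}
s=m-n+1-b .
\end{equation}
For $\la=(2^a,1^b)$, only rectangles of width two contribute to
$\ell_{\la\nu}$. Hence $\ell_{\la\nu}=1$ for $\nu=(2^c,1^b)$ with $0\le c\le a$,
and $\ell_{\la\nu}=0$ otherwise. For such $\nu$ we have
\[
x_1=2(c+b)-\delta,\qquad x_2=2c-2-\delta,
\]
and the other elements of $X(\nu)$ are $-\delta-4,-\delta-6,\dots$.

The larger member of a cap is single and at least $2$, so it lies between $2$ and
$\delta+2$. If there is a cap, it follows that $\delta\ge0$ and that the cap is
$\{x_1,x_2\}$. Conversely, this pair is a cap when $x_1\le\delta+2$ and
$x_1+x_2>0$. These two conditions say that $s/2<c\le s$. Negating the cap replaces
$c$ by $s-c$.

The solution of (\ref{system}) is now immediate: each label $c\le a$ with
$s/2<c\le s$ removes the label $s-c$. Condition (\ref{cross}) always holds for
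$n\ge4$. It reads $c\le m$ for $n=2$, and $2c+b\le m$ for $n=0$. In particular it
holds for all labels with a cap when $n\ge2$. This establishes

\begin{Theorem}\label{two}
For all $m$ and all even $n$,
\begin{equation}
\hat V(a,b)\cong\bigoplus_c V(c,b),
\end{equation}
where $c$ runs over $0,\dots,a$, omitting the values with $s-a\le c<s/2$. One also
omits $c>m$ if $n=2$, and $2c+b>m$ if $n=0$. As a $G$-module, the summand $V(c,b)$
has Loewy length $3$ if $s/2<c\le s$, and is irreducible otherwise. For $n\ge2$,
the module $\hat V(a,b)$ fails to be completely reducible under $L$ exactly when
\begin{equation}\label{fail}
b\le m-n\le2a+b-2 .
\end{equation}
\end{Theorem}

For $n>2$, Lemma \ref{split} shows that each $V(c,b)$ remains indecomposable under
$L$, with highest weight $(\dot0|c+b,c,\dot0)$. If also $m\le n$, then
(\ref{fail}) holds only for $m=n$, $b=0$, $a\ge1$. In that case $s=1$, the label
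$c=0$ is omitted, and $V(1,0)$ is the only reducible summand. We thus recover the
decompositions in Theorems 2 and 3 of \cite{GZ}.

\appendix
\section{Appendix}

We illustrate the rule with two examples.

First let $m-n=2$, $\la=(4,2)$ and $\mu=(2)$. The first four paths start at
$0,-2,-6,-8$, and each has one step $+1$. No turn has a positive base, so the
$\half$-ballot condition is the ordinary lattice condition. There are two even
$\half$-ballot tableaux:
\[
T_1=\begin{array}{cccc}\cdot&\cdot&1&1\\1&1\end{array}\qquad\qquad
T_2=\begin{array}{cccc}\cdot&\cdot&1&1\\2&2\end{array}
\]
In $T_1$ the first two paths begin with the steps $0\to1$ and $-2\to-1$. These two
edges form an arc with ends $0$ and $-2$, which is not positive. In $T_2$ no path
reaches a positive position, so there is no arc. Thus $N_{\la\mu}=1$, although
$\ell_{\la\mu}=2$.

Switching the arc of $T_1$ gives the admissible tableau of shape $(4,2)/(2,2)$.
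Similarly, the only even $\half$-ballot tableau of shape $(4,2)/(4)$ is obtained
by switching the arc of the empty tableau of shape $(4,2)/(4,2)$. For $n\ge2$ the
full result is
\[
\hat V((4,2))\cong V((4,2))\oplus V((3,1))\oplus V((2,2))\oplus V((2))
\oplus V(\emptyset).
\]
The first and third summands have Loewy length $3$, and the others are irreducible
$G$-modules. For $n=0$ only the last two satisfy (\ref{cross}), which gives the
familiar reduction from $GL(2)$ to $O(2)$.

Admissible tableaux need not be Littlewood--Richardson tableaux. Let $m-n=-2$,
$\la=(2)$ and $\mu=\emptyset$, so that the first two paths start at $2$ and $0$.
The tableau $1\,1$ is not $\half$-ballot, since the first turn read at time $1$ has
base $2$ and value $-1$. The tableau $2\,2$ has the paths $2,1,2,1,\dots$ and
$0,-1,0,-1,\dots$, and the values read at each of the times $1$ and $2$ are
$+1,-1$. It has no arc, so it is admissible. It accounts for the trivial summand of
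the graded symmetric square of $V$.

\end{document}
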